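\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\omega}
\newcommand{\tw}{\tilde{\omega}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\he}{\hat{e}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fi}{\mathrm{Fi}_{24}}
\newcommand{\VF}{V\!\!F^\natural}
\newcommand{\UF}[1]{U_{F(#1A)}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\com}{\mathrm{Com}}
\newcommand{\vir}{\mathrm{Vir}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}

\numberwithin{equation}{section}
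\theoremstyle{plain}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{McKay's $E_6$ observation and centralizers in $E_8(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"ohn, Lam and Yamauchi attached a vertex operator algebra to each node of the
affine $E_6$ diagram, embedded it into the Fischer group vertex operator algebra
$\VF$, and showed that it produces the conjugacy class of $\Fi$ predicted by
McKay. We give a short proof of their theorem which treats all nodes together.
The algebra of a node is fixed by a connected subgroup of $E_8(\C)$ acting on
$V_{E_8}\otimes V_{E_8}$. Each of these subgroups contains a conjugate of one
finite group, whose fixed points lie in the Moonshine module. Neither generators
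nor the structure of the algebras at the nodes 2A and 3A are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the interpretation, due to H\"ohn, Lam and Yamauchi
\cite{HLY}, of McKay's $E_6$-observation in terms of vertex operator algebras
(VOAs). Our purpose is to simplify the proof of their main theorem.

\paragraph{The Fischer group VOA.}
Let $g$ be a 3A-element of the Monster $\M=\aut(V^\natural)$. The centralizer of
$g$ fixes exactly one Virasoro vector $u\in V^\natural$ of central charge $4/5$.
The commutant $\VF$ of $u$ is the \emph{Fischer group VOA}. It carries a faithful
action of $N_\M(\la g\ra)/\la g\ra\simeq\Fi$.

\paragraph{McKay's observation.}
A product of two $3$-transpositions of $\Fi$ lies in the class 1A, 2A or 3A, and
$1,2,3$ are the marks of the affine $E_6$ diagram. Deleting a node of mark $n$
leaves the diagram of a sublattice $L_n$ of index $n$ in $E_6$:
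\[
  L_1=E_6,\qquad L_2\simeq A_1\oplus A_5,\qquad L_3\simeq A_2\oplus A_2\oplus A_2 .
\]
This sublattice defines a commutant subalgebra $\UF{n}$ of $V_{\sqrt2E_6}$ and two
$c=6/7$ Virasoro vectors $\tv,\tv'$ in it (Definition~\ref{df:U}). The result we
prove is Main Theorem~4 of \cite{HLY}.

\begin{mthm}[Theorem \ref{thm:main}]
For $n=1,2,3$ there is an embedding of $\UF{n}$ into $\VF$ under which $\tv$ and
$\tv'$ are of $\sigma$-type, $\sigma_{\tv}$ and $\sigma_{\tv'}$ are
$3$-transpositions of $\Fi\subset\aut(\VF)$, and $\sigma_{\tv}\sigma_{\tv'}$ lies
in the class $nA$ of $\Fi$.
\end{mthm}

In \cite{HLY} the group $\Fi$ is also identified with the automorphism group of
the subalgebra generated by $\VF_2$. We recover this, and the other two Main
Theorems of \cite{HLY}, in Section~\ref{sec:6}.

\paragraph{Earlier work.}
The proof in \cite{HLY} goes node by node. For $n=1,2$ it recognizes a larger
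algebra as the 3A- or 6A-algebra and quotes the embedding theorem of Lam and
Miyamoto \cite{LM}. For $n=3$ it recognizes a ternary code VOA, shows that three
Ising vectors generate it, and moves these vectors into $V_\Lambda^+$ by explicit
calculation. The involutions are then identified through the module theory of the
3A-algebra and of the code VOA, and their product through local subgroups of the
Monster, the Baby Monster and $\Fi$. Later, Lam and Su \cite{LSu} studied two
3A-algebras with a common axis; see also \cite[Section 4.2]{LY}. This gives
another approach to the node 3A, again through the structure of the code VOA.

\paragraph{The method.}
We write the algebra of a node inside the commutant of a diagonal current algebra
in $V_{E_8}\otimes V_{E_8}$. It is then fixed pointwise by a connected subgroup of
$G=E_8(\C)$, which is the centralizer of a small abelian group $F_n$. On the other
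hand, there is a finite subgroup $\cA$ of $G$ whose fixed points lie in
$V_\Lambda^+\subset V^\natural$. To embed the whole algebra it is therefore enough
to conjugate $F_n$ into the centralizer of $\cA$, and this is done with
$3\times3$ matrices. The $\sigma$-involutions are computed from the Virasoro fusion
rules, and the class of their product is read off from its order.

Several ingredients are borrowed. The diagonal coset is that of Goddard, Kent and
Olive \cite{GKO}; Chen and Lam \cite{CL} use a related coset in $V_{E_8^3}$ for
3C-elements. Conjugating toral elements into the normalizer of a torus is the idea
of \cite{LM,GL1}. The tetracode subgroup of $\SL_3(\C)^4$ and the route to the Leech
lattice through the Golay code come from the appendix of \cite{HLY}, and the use
of the sum \eqref{eq:y} also comes from that paper. Our toral involution for the node
2A has a counterpart in the orbit $6A.1$ of Griess and Lam \cite{GL2}. The new point
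is to compare two \emph{groups} of symmetries, so that no individual vector has to be
followed through the conjugation.

No result proved in \cite{HLY} or \cite{LM} is used. Besides standard facts on VOAs,
lattices and algebraic groups, the Main Theorem depends on the decomposition
\eqref{eq:U} of the 3A-algebra and on the properties (M1)--(M3) of the Monster in
Section~\ref{sec:5}. These are inputs of \cite{HLY} as well.

\paragraph{The organization of the article.}
Section~\ref{sec:2} recalls the Miyamoto involutions. In Section~\ref{sec:3} we
define the commutant subalgebras and embed them into $V^\natural$.
Section~\ref{sec:4} compares $\tau$- and $\sigma$-involutions by means of the
3A-algebra, and Section~\ref{sec:5} completes the proof of the Main Theorem.
Section~\ref{sec:6} contains the complements.

\paragraph{Notation and Terminology.}
VOAs are complex, and $Y(a,z)=\sum a_{(k)}z^{-k-1}$. Embeddings preserve the vacuum
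and the grading, but need not preserve the conformal vector. For a Virasoro vector
$a$ we put $\com_V(a)=\ker a_{(0)}$. If $a$ is the conformal vector of a sub-VOA,
this is the commutant of that sub-VOA \cite{FZ}. The conformal vector of a lattice
VOA $V_S$ is $\w_S$, and $V_S^+$ is the fixed subalgebra of a lift of $-1$. The
Leech lattice is $\Lambda$, and $\zeta=e^{2\pi i/3}$.

\section{Virasoro vectors and their involutions}\label{sec:2}

Suppose that $a\in V$ generates the simple Virasoro VOA $L(c,0)$, with $c=1/2$,
$4/5$ or $6/7$. Then $V$ is the direct sum of its isotypical components $V_a[h]$ of
type $L(c,h)$, and products of these components obey the fusion rules \cite{W}.

If $c=1/2$, then $a$ is an \emph{Ising vector} and $h\in\{0,\frac12,\frac1{16}\}$.
The map $\tau_a$ which is $-1$ on $V_a[\frac1{16}]$ and $1$ on the other components
is an automorphism \cite{M1}. It satisfies $\phi\tau_a\phi^{-1}=\tau_{\phi a}$ for
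$\phi\in\aut(V)$, and it restricts to the corresponding map on any subalgebra
containing $a$.

If $c=6/7$, the possible weights are
\[
  h_{r,s}=h_{6-r,7-s}=\frac{(7r-6s)^2-1}{168},\qquad 1\le r\le5,\quad 1\le s\le 6 .
\]
For $s=1,\dots,6$ the numbers $h_{1,s}$ are
$0,\frac17,\frac57,\frac{12}7,\frac{22}7,5$. We need two fusion rules. The product
of $h_{3,1}=\frac43$ with $h_{r,s}$ involves only weights $h_{r',s}$ with
$r'\in\{r-2,r,r+2\}$, and the product of $h_{1,6}=5$ with $h_{1,s}$ is $h_{1,7-s}$.

\begin{df}
A simple $c=6/7$ Virasoro vector $a$ is \emph{of $\sigma$-type} on $V$ if only the
weights $h_{1,s}$ occur in $V$. In that case $\sigma_a$ is the map acting by
$(-1)^{s+1}$ on $V_a[h_{1,s}]$.
\end{df}

We shall also use that $Y(a,z)b\ne0$ for all nonzero $a,b$ in a simple VOA
\cite[Proposition 11.9]{DL}.

\section{Commutant subalgebras and subgroups of $E_8(\C)$}\label{sec:3}

\subsection{The algebras $\UF{n}$ and their diagonal description}

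For an irreducible root lattice $S$ with root system $\Phi(S)$ and Coxeter number
$h$, put
\begin{equation}\label{eq:tw}
  \tw_S=\frac{2}{h+2}\,\w_{\sqrt2S}+\frac1{h+2}\sum_{\alpha\in\Phi(S)}e^{\sqrt2\alpha}
  \ \in V_{\sqrt2S}.
\end{equation}
For $S=A_1,A_2,E_6,E_8$ this is a simple Virasoro vector of central charge
$\frac12,\frac45,\frac67,\frac12$, respectively \cite{DLMN,LYY1}. For reducible $S$,
let $\tw_S$ be the sum of the vectors of its components. A character $f$ of $S$ acts
on $V_{\sqrt2S}$ by multiplying the component of degree $\sqrt2\alpha$ by $f(\alpha)$.

\begin{df}\label{df:U}
Let $\rho_n$ be a character of $E_6$ with kernel $L_n$. Set
\[
  \UF{n}=\com_{V_{\sqrt2E_6}}(\w_{\sqrt2E_6}-\tw_{L_n}),\qquad
  \tv=\tw_{E_6},\qquad \tv'=\rho_n\tv .
\]
\end{df}

The pair $(L_n,\rho_n)$ is unique up to an isometry of $E_6$: the Weyl group is
transitive on the sublattices of each type, and $-1$ inverts $\rho_n$. So we are free
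to choose a convenient model of it.

\paragraph{Diagonal commutants.}
Let $E$ be the $E_8$ lattice. Construct $V_E$ from a bimultiplicative cocycle
$\varepsilon$ with $\varepsilon(\alpha,\alpha)=(-1)^{\la\alpha,\alpha\ra/2}$. Then
$\g=(V_E)_1$ is the Lie algebra of type $E_8$, and $G=\aut(V_E)=E_8(\C)$ is connected
and simply connected. The characters of $E$ form a maximal torus of $G$. It is
inverted by the lift $\theta\in G$ of $-1$ given by $\theta e^\alpha=e^{-\alpha}$. A root
sublattice $S\subset E$ determines a semisimple subalgebra $\g_S\subset \g$ and a
connected subgroup $G_S\subset G$.

Let $G$ act diagonally on $\cV=V_E\otimes V_E$, and define the subalgebra
\[
  \cC(S)=\{a\in\cV\mid (x\otimes\vac+\vac\otimes x)_{(k)}a=0
  \text{ for all } x\in\g_S,\ k\ge0\}.
\]
The case $k=0$ shows that
\begin{equation}\label{eq:fixed}
  G_S \text{ fixes } \cC(S) \text{ pointwise.}
\end{equation}
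The commutant of the diagonal Cartan subalgebra in $\cV$ is the VOA of the lattice
$\{(\alpha,-\alpha)\}$, on which the cocycle is trivial. We identify it with
$V_{\sqrt2E}$ by $e^{\sqrt2\alpha}=e^\alpha\otimes e^{-\alpha}$. Note that the action of a
character $f$ on $V_{\sqrt2E}$ defined above is that of $f\otimes1$, not the diagonal one.

\begin{lem}\label{lem:gko}
We have $\tw_S\in\cC(S)$. If $S\subset S'\subset E$ are root lattices of equal rank, then
\[
  \com_{V_{\sqrt2S'}}(\w_{\sqrt2S'}-\tw_S)=V_{\sqrt2S'}\cap\cC(S).
\]
\end{lem}

\begin{proof}
Let $\Omega_S$ be the Sugawara vector of the diagonal currents, which have level $2$.
Thus $\cC(S)=\ker(\Omega_S)_{(0)}$. Put $\w^*=\w_S\otimes\vac+\vac\otimes\w_S$. For
irreducible $S$ and dual bases $(x_i)$, $(x^i)$ of $\g_S$, the Sugawara formulas at
levels $1$ and $2$ give
\[
  \w^*-\Omega_S=\frac1{h+2}\Bigl(\w^*-\sum_i x_i\otimes x^i\Bigr).
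\]
Inside the bracket, $\w^*$ and the Cartan terms together make $2\w_{\sqrt2S}$. The vector
dual to $e^\alpha$ is $-e^{-\alpha}$, so the root terms contribute
$\sum_\alpha e^{\sqrt2\alpha}$. Hence $\tw_S=\w^*-\Omega_S$, and by summing over
components this holds for every $S$. This coset vector commutes with the diagonal
currents \cite{GKO}. Finally, $\w^*-\w_{\sqrt2S'}$ is built from diagonal Cartan currents,
so its $0$-th mode vanishes on $V_{\sqrt2S'}$. On that space we therefore have
$(\w_{\sqrt2S'}-\tw_S)_{(0)}=(\Omega_S)_{(0)}$.
\end{proof}

\subsection{The centralizers attached to the nodes}

Let $\alpha_1,\alpha_2$ be simple roots of $A_2$, put $\delta=\alpha_1+\alpha_2$, and write
$x\mapsto\bar x$ for the map $A_2^*\to A_2^*/A_2=\F_3$. The four vectors
\[
  c_1=(1,1,1,0),\quad c_2=(1,-1,0,1),\quad c_3=(1,0,-1,-1),\quad c_4=(0,1,-1,1)
\]
are pairwise orthogonal in $\Z^4$. Modulo $3$, the set
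$C=\{0,\pm c_1,\dots,\pm c_4\}$ is the self-dual tetracode. We take
\[
  E=\{x\in(A_2^*)^4\mid \bar x\in C\}.
\]
For $b\in\Z^4$ write $b\otimes\lambda=(b_1\lambda,\dots,b_4\lambda)$.

Identify each factor of $\g_{A_2^4}$ with $\mathfrak{sl}_3$ by
$E_{j,j+1}=e^{\alpha_j}$ and $E_{j+1,j}=-e^{-\alpha_j}$. This gives a homomorphism
$\pi:\SL_3(\C)^4\to G$, and $\theta$ acts on each factor by inverse transposition. For
$Y\in\SL_3(\C)$ put $Y^b=\pi(Y^{b_1},\dots,Y^{b_4})$. We use the matrices
\[
  R=\diag(\zeta,1,\zeta^{-1}),\qquad D=\diag(-1,1,-1),\qquad
  P=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}.
\]
As characters of $E$,
\begin{equation}\label{eq:char}
  R^b(x)=\zeta^{\la x,b\otimes\delta\ra},\qquad
  D^b(x)=(-1)^{\la x,b\otimes\delta\ra},\qquad
  (\zeta I)^b(x)=\zeta^{b\cdot\bar x},
\end{equation}
where the last formula fixes the identification of $A_2^*/A_2$ with $\F_3$.

The lattices $Q_i=c_i\otimes A_2^*$ lie in $E$, are pairwise orthogonal, and are
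isometric to $A_2$. Put $Q=Q_1$ and $E_6=Q^\perp\subset E$, and define
\[
  \eta=R^{c_1},\qquad \rho_1=1,\qquad \rho_2=D^{(0,0,0,1)},\qquad \rho_3=R^{c_2},
  \qquad F_n=\la\eta,\rho_n\ra .
\]

\begin{lem}\label{lem:cent}
The common kernel of the characters in $F_n$ is $Q\oplus L_n$, where $L_n\subset E_6$ has
type $E_6$, $A_1\oplus A_5$, $A_2^3$ for $n=1,2,3$. Moreover, $C_G(F_n)=G_{Q\oplus L_n}$.
\end{lem}

\begin{proof}
The dual lattice $Q_i^*$ is generated by $Q_i$ and $\frac13c_i\otimes\delta$. By
\eqref{eq:char}, $R^{c_i}(x)=1$ holds exactly when the orthogonal projection of $x$ to
$\R Q_i$ lies in $Q_i$. Thus $\ker\eta=Q\oplus E_6$. Since $F_3$ contains all four
$R^{c_i}$, its kernel is $Q_1\oplus Q_2\oplus Q_3\oplus Q_4$. The vector
$\beta=(0,0,0,\delta)$ is a root of $E_6$, so $\rho_2$ is trivial on $Q$, and its kernel on
$E_6$ is $\Z\beta\oplus(\beta^\perp\cap E_6)\simeq A_1\oplus A_5$.

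By Steinberg's theorem \cite[Theorem 8.1]{St}, a semisimple element of a simply connected
semisimple group has connected centralizer. So $C_G(\eta)$ is the product of the
commuting groups $G_Q$ and $G_{E_6}$. The group $G_{E_6}$ is simply connected, being the
derived group of a Levi subgroup of $G$. It contains $\rho_n$, because $\beta$ and
$c_2\otimes\delta$ lie in $E_6$. A second application of the theorem shows that
$C_G(F_n)=G_Q\cdot C_{G_{E_6}}(\rho_n)$ is connected. Its Lie algebra is
$\g^{F_n}=\g_{Q\oplus L_n}$.
\end{proof}

We use these $L_n$ and $\rho_n$ in Definition~\ref{df:U}, and put
\[
  V(n)=\cC(Q\oplus L_n)\subset V_{\sqrt2E},\qquad w=\tw_Q,\qquad \he=\tw_E .
\]
Since $V_{\sqrt2E_6}\subset\cC(Q)$ and $V_{\sqrt2Q}\subset\cC(E_6)$, Lemma~\ref{lem:gko} gives
\begin{equation}\label{eq:incl}
  w,\ \tv,\ \he\in V(1)\subset V(n),\qquad \UF{n}\subset\com_{V(n)}(w).
\end{equation}
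Both $\theta$ and the maps $f\otimes1$ with $f\in F_n$ preserve $V(n)$ and fix $w$.

\subsection{Embedding of $V(n)$ into $V^\natural$}

Let $Z$ be the image under $\pi$ of the center of $\SL_3(\C)^4$, and set
\[
  \cA=\la\, Z,\ R^{(1,1,1,1)},\ \theta\,\ra\subset G .
\]

\begin{lem}\label{lem:leech}
The fixed subalgebra $\cV^{\cA}$ embeds into $V_\Lambda^+$.
\end{lem}

\begin{proof}
By \eqref{eq:char} we have $\cV^{\cA}=V_\Gamma^+$, where
\[
  \Gamma=\{(x,y)\in E\oplus E\mid \bar x+\bar y=0,\
  \la x+y,(\delta,\delta,\delta,\delta)\ra\in3\Z\}.
\]
So it suffices to embed $\Gamma$ into $\Lambda$.

After a monomial change of coordinates, the ternary Golay code contains all words
$(c,-c,0)$ with $c\in C$. To see this, take a $2$-dimensional subcode vanishing in the last
four places. Its nonzero words have weight $6$, so each of its four lines is annihilated
by exactly two of the first eight coordinate forms. If $z$ of these forms vanish
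identically, then $8=z+4(2-z)$, whence $z=0$. Thus each nonzero linear form occurs twice up
to sign, just as for $\{(c,-c)\mid c\in C\}$.

Let $\mathcal N\subset(A_2^*)^{12}$ be the Niemeier lattice with this glue code. It has
Coxeter number $3$ and Weyl vector $(\delta,\dots,\delta)$. By the holy construction
\cite[Chapter 24]{CS}, the lattice
$\{x\in\mathcal N\mid\la x,(\delta,\dots,\delta)\ra\in3\Z\}$ is a sublattice of $\Lambda$. The map
$(x,y)\mapsto(x,y,0)$ sends $\Gamma$ into it.
\end{proof}

\begin{prop}\label{prop:emb}
For $n=1,2,3$, the VOA $V(n)$ embeds into $V_\Lambda^+\subset V^\natural$.
\end{prop}

\begin{proof}
The elements $\rho_2$ and $P^c$ $(c\in C)$ centralize $\cA$. Indeed, they commute with $Z$,
and with $\theta$ because $D$ and $P$ are orthogonal matrices. The element $\rho_2$ commutes
with $R^{(1,1,1,1)}$ because $D$ is diagonal. The commutator of $P$ and $R$ is
$\zeta^{\pm1}I$, so that of $P^c$ and $R^{(1,1,1,1)}$ is $(\zeta I)^{\pm c}$. This is trivial
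by \eqref{eq:char}, since $C$ is self-dual.

The matrices $R$ and $P$ have the same eigenvalues, so $BRB^{-1}=P$ for some
$B\in\SL_3(\C)$. Put $k=\pi(B,B,B,I)$ if $n\le2$ and $k=\pi(B,B,B,B)$ if $n=3$. Then
$k\eta k^{-1}=P^{c_1}$, and $k\rho_nk^{-1}$ equals $1$, $\rho_2$, $P^{c_2}$ for $n=1,2,3$. Hence
$kF_nk^{-1}$ centralizes $\cA$, and Lemma~\ref{lem:cent} gives
\[
  k^{-1}\cA k\subset C_G(F_n)=G_{Q\oplus L_n}.
\]
By \eqref{eq:fixed}, $k$ maps $V(n)$ into $\cV^{\cA}$. Now apply Lemma~\ref{lem:leech}.
\end{proof}

\section{The 3A-algebra and its involutions}\label{sec:4}

\subsection{Ising vectors}

On $V_{\sqrt2E}$ one has $\tau_{\he}=\theta$ \cite{LYY1}. (Both maps negate the weight one
space, so they differ by a character of $E$, and both fix $\he$.) For $f\in F_n$, the vectors
$f\he$ are distinct Ising vectors of $V(n)$. As $\theta$ inverts $F_n$,
\begin{equation}\label{eq:refl}
  \tau_{f\he}=f\theta f^{-1}\ \text{ on }V(n),\qquad
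  \tau_{f\he}(f'\he)=f^2f'^{-1}\he\qquad(f,f'\in F_n).
\end{equation}

By Lemma~\ref{lem:gko}, $V(1)$ is the 3A-algebra $U_{3A}$ of Lam, Yamada and Yamauchi, with
conformal vector $w+\tv$. Put $\cW(\frac45)=L(\frac45,0)\oplus L(\frac45,3)$ and
$\cW(\frac67)=L(\frac67,0)\oplus L(\frac67,5)$. We quote from \cite{LYY2,SY} that the
decomposition of $U_{3A}$ into eigenspaces of $\eta$ is
\begin{equation}\label{eq:U}
  \cW(\tfrac45)\otimes\cW(\tfrac67)\ \oplus\
  L(\tfrac45,\tfrac23)^+\otimes L(\tfrac67,\tfrac43)^+\ \oplus\
  L(\tfrac45,\tfrac23)^-\otimes L(\tfrac67,\tfrac43)^-,
\end{equation}
where $L(\frac67,\frac43)^\pm$ are inequivalent irreducible $\cW(\frac67)$-modules.

Let $J\in\cW(\frac67)$ be a highest weight vector of weight $5$. The map $\theta$ fixes $w$ and
$\tv$ and interchanges the last two summands. It is therefore nontrivial on $\cW(\frac67)$,
and so $\theta J=-J$. Next, \eqref{eq:tw} gives
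\begin{equation}\label{eq:e}
  \he=\tfrac5{32}w+\tfrac7{16}\tv+X,\qquad
  X=\tfrac1{32}\sum_{\alpha\in\Phi(E),\ \eta(\alpha)\ne1}e^{\sqrt2\alpha}.
\end{equation}
By \eqref{eq:U}, $X$ is a highest weight vector of weight $(\frac23,\frac43)$ for $(w,\tv)$. We
also obtain
\begin{equation}\label{eq:y}
  y:=\he+\eta\he+\eta^2\he=\tfrac{15}{32}w+\tfrac{21}{16}\tv .
\end{equation}
The two coefficients are distinct, so $w$ and $\tv$ are rational linear combinations of $y$
and $y_{(1)}y$. Finally, $\eta$ takes the values $1,\zeta,\zeta^2$ on $78,81,81$ roots, whence
\begin{equation}\label{eq:13}
  \la\he,\eta\he\ra=\frac4{16^2}+\frac{78-81}{32^2}=\frac{13}{2^{10}} .
\end{equation}

\subsection{Comparison of $\tau$- and $\sigma$-involutions}

\begin{prop}\label{prop:sigma}
Let $U_{3A}$ be embedded in a simple VOA $V$, and let $W=\com_V(w)$. Then $\tv$ is of
$\sigma$-type on $W$, and each $\tau_{\eta^i\he}$ restricts to $\sigma_{\tv}$ on $W$.
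\end{prop}

\begin{proof}
Since $\eta$ is an automorphism of $U_{3A}$ fixing $w$ and $\tv$, it suffices to treat
$\tau=\tau_{\he}$. This map fixes $w$ and $\tv$, so it preserves $W$ and commutes with the action
of $\vir(\tv)$.

Let $m\in W$ be a nonzero highest weight vector for $\vir(\tv)$, of weight $h_{r,s}$. Then
$X_{(k)}m\neq0$ for some $k$. This vector has eigenvalue $h_{r,s}+1-k$ for $(w+\tv)_{(1)}$. By
the fusion rules it lies in a sum of modules $L(\frac45,\frac23)\otimes L(\frac67,h_{r',s})$ with
$r'\in\{r-2,r,r+2\}$. Hence $\frac23+h_{r',s}-h_{r,s}$ is an integer for one of these $r'$. As
\[
  h_{r\pm2,s}-h_{r,s}=\frac{7\pm(7r-6s)}6\equiv\frac{1\pm r}6\pmod\Z,
\]
we must have $(r,r')=(1,3)$ or $(5,3)$. Since $h_{5,s}=h_{1,7-s}$, the vector $\tv$ is of
$\sigma$-type, and we may take $r=1$. Now $\frac23+h_{3,s}=h_{1,s}+3-s$, so comparing
eigenvalues gives
\[
  X_{(k)}m=0\qquad\text{for }k>s-2 .
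\]
Suppose $s\le3$. By \eqref{eq:e}, we then have $\he_{(k)}m=0$ for $k\ge2$, and
\[
  \he_{(1)}m=\tfrac7{16}h_{1,s}\,m+X_{(1)}m,\qquad X_{(1)}m\in V_w[\tfrac23].
\]
For $s=1,2$ the last term vanishes, so $m$ has $\he$-weight $0$ or $\frac1{16}$, and $\tau m=m$ or
$-m$, respectively. For $s=3$, the equation $\tau m=-m$ would force $\he_{(1)}m=\frac1{16}m$,
whereas the component of $\he_{(1)}m$ in $V_w[0]$ is $\frac5{16}m$. So $\tau$ has no eigenvalue $-1$
on these highest weight vectors. This proves that $\tau=(-1)^{s+1}$ on $W_{\tv}[h_{1,s}]$ for
$s\le3$.

For $s\ge4$, let $m\in W_{\tv}[h_{1,s}]$ be an eigenvector of $\tau$. Some $J_{(k)}m$ is nonzero. It
lies in $W_{\tv}[h_{1,7-s}]$, where $\tau$ acts by $(-1)^s$. Since $\tau J=-J$, we get
$\tau m=(-1)^{s+1}m$.
\end{proof}

\section{The Fischer group}\label{sec:5}

\subsection{The vertex operator algebra $\VF$}

Let $g$ be a 3A-element of $\M$ and $N=N_\M(\la g\ra)$. Write $\w$ for the conformal vector of
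$V^\natural$. We use the following known facts.

\begin{itemize}
\item[(M1)] The VOA $V^\natural$ is simple, and its automorphism group $\M$ fixes only $\C\w$ in
$V^\natural_2$ \cite{FLM}. The map $e\mapsto\tau_e$ is a bijection from the Ising vectors onto the
class 2A. If $\la e,e'\ra=13/2^{10}$, then $\tau_e\tau_{e'}$ is a 3A-element \cite{C,M1,Ho}.

\item[(M2)] The group $N\simeq3.\Fi$ is maximal in $\M$, and $C_\M(g)\simeq3.\Fi'$. The
2A-involutions inverting $g$ map onto the class of $3$-transpositions of $\Fi=\aut(\Fi')$. A product
of two $3$-transpositions lies in 1A, 2A or 3A. The permutation character on the $3$-transpositions is
a sum of three irreducible characters, of degrees $1$, $57477$ and $249458$ \cite{ATLAS,G}.

\item[(M3)] As an $\Fi'$-module, $(V^\natural_2)^{\la g\ra}$ has irreducible constituents of degrees
$1$, $1$, $8671$ and $57477$. The fixed space of $C_\M(g)$ in $V_2^\natural$ is spanned by $\w$ and a
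Virasoro vector $u_g$ of central charge $4/5$. The kernel of $(u_g)_{(1)}$ on $V_2^\natural$ is the sum
of $\C(\w-u_g)$ and the constituent of degree $57477$ \cite{C,MN}.
\end{itemize}

The only Virasoro vectors in $\C\w+\C u_g$ are $u_g$, $\w-u_g$ and $\w$. Hence $N$ fixes $u_g$, and by
maximality
\begin{equation}\label{eq:stab}
  \mathrm{Stab}_\M(u_g)=N .
\end{equation}

\begin{df}
The \emph{Fischer group VOA} is $\VF=\com_{V^\natural}(u)$, where $u=u_g$.
\end{df}

\begin{rem}
In \cite{HLY} the theorem is stated for a simple extendable $c=4/5$ Virasoro vector $u$ fixed by
$C_\M(\xi_u)$, where $\xi_u$ is the associated automorphism of order $3$ \cite{M2}. As $\xi_u$ is a
3A-element \cite[Section 4.1]{Ma}, such a vector equals $u_g$ for $g=\xi_u$.
\end{rem}

\begin{lem}\label{lem:axis}
Let $U_{3A}$ be embedded in $V^\natural$. Then $g=\tau_{\he}\tau_{\eta\he}$ is a 3A-element, and $w=u_g$.
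\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:13} and (M1). By \eqref{eq:refl}, the involutions of
$\la g,\tau_{\he}\ra\simeq \mathrm{S}_3$ are the three maps $\tau_{\eta^i\he}$. Let $H\subset N$ be the preimage
of the centralizer of the $3$-transposition $\tau_{\he}\la g\ra$. Then $H$ normalizes this $\mathrm{S}_3$, so by
(M1) it permutes the vectors $\eta^i\he$. Thus it fixes $y$, and with it $w$ and $\tv$.

By Frobenius reciprocity and the degrees listed in (M2) and (M3), the space $(V_2^\natural)^H$ has
dimension at most $3$. It is therefore spanned by the mutually orthogonal Virasoro vectors $w$, $\tv$ and
$\w-w-\tv$, of central charges $\frac45$, $\frac67$ and $\frac{782}{35}$. Every Virasoro vector in it is a sum
of some of these. Since $u_g$ lies in it and has central charge $\frac45$, we get $u_g=w$.
\end{proof}

Propositions \ref{prop:emb} and \ref{prop:sigma} and Lemma~\ref{lem:axis} show that $g$ acts on $\VF$ as
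$\sigma_{\tv}^2=1$. Hence $N/\la g\ra\simeq\Fi$ acts on $\VF$. By (M3), this action is faithful already on
$\VF_2$.

\subsection{Embedding of $\UF{n}$ into $\VF$}

\begin{thm}\label{thm:main}
For $n=1,2,3$ there is an embedding $\UF{n}\hookrightarrow\VF$ such that $\tv$ and $\tv'$ are of
$\sigma$-type on $\VF$, the maps $\sigma_{\tv}$ and $\sigma_{\tv'}$ are $3$-transpositions of $\Fi$, and
$\sigma_{\tv}\sigma_{\tv'}$ lies in the class $nA$.
\end{thm}

\begin{proof}
Embed $V(n)$ into $V^\natural$ by Proposition~\ref{prop:emb}. Write $\rho=\rho_n$, and
$t_f=\tau_{f\he}\in\M$ for $f\in F_n$. By Lemma~\ref{lem:axis}, after composing the embedding with an
element of $\M$ we may assume that $t_1t_\eta=g$ and $w=u$. Then $\UF{n}\subset\VF$ by \eqref{eq:incl}.

By \eqref{eq:refl}, each $t_f$ fixes $w$, so it lies in $N$ by \eqref{eq:stab}. On $V(n)$ the element $g$
acts as $\theta\eta\theta\eta^{-1}=\eta\neq1$, which $t_f$ inverts. Thus $t_f$ inverts $g$, and its image
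$\bar t_f$ in $\Fi$ is a $3$-transposition by (M2). Apply Proposition~\ref{prop:sigma} to $V(1)$ and to
$\rho V(1)$. It shows that $\tv$ and $\tv'$ are of $\sigma$-type on $\VF$, with
\[
  \sigma_{\tv}=\bar t_1,\qquad\sigma_{\tv'}=\bar t_\rho .
\]

By (M2) it remains to show that $\bar t_1\bar t_\rho$ has order $n$. This is clear for $n=1$. Formula
\eqref{eq:refl} gives $t_1t_\rho t_1=t_{\rho^{-1}}$ and $t_\rho t_1t_\rho=t_{\rho^2}$ in $\M$. So
$(t_1t_\rho)^n=1$ for $n=2$ and for $n=3$. In these cases $\rho\notin\la\eta\ra$, and the injectivity in
(M1) shows that $t_\rho$ is not in the coset $t_1\la g\ra=\{t_1,t_\eta,t_{\eta^2}\}$. Hence
$\bar t_1\bar t_\rho\ne1$, and its order is the prime $n$.
\end{proof}

\section{Automorphisms and $3$-transpositions}\label{sec:6}

We now derive Main Theorems 1, 3 and 2 of \cite{HLY}, in this order. The first and the last proof are
shortened forms of the arguments given there.

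\begin{prop}\label{prop:aut}
If $\cX$ is the subalgebra generated by $\VF_2$, then $\aut(\cX)=\Fi$.
\end{prop}

\begin{proof}
Let $\mathcal I$ be the set of Ising vectors of $\VF$. It is nonempty, since $\tw_{A_1}\in\UF{2}$. For
$e\in\mathcal I$, the involution $\tau_e$ fixes $u$ and so lies in $N$. The 2A-involutions inverting $g$ are
all conjugate to $\tau_{\he}$ under $N$, and $\he\notin\VF$. Hence $\tau_e$ centralizes $g$. Since $\la g\ra$
is central of order $3$ in $C_\M(g)$, the images $\bar\tau_e$ are pairwise distinct involutions of $\Fi'$.

The group $\aut(\cX)$ permutes these involutions by conjugation. So it normalizes the group they generate,
which is $\Fi'$ by simplicity. As $\aut(\Fi')=\Fi$, it suffices to show that any $\phi\in\aut(\cX)$
centralizing $\Fi'$ is trivial. Such a $\phi$ fixes $\w-u$ and every $e\in\mathcal I$, and these vectors span
$\VF_2$ by (M3).
\end{proof}

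Let $u$ be a $c=4/5$ Virasoro vector of a VOA $V$. A vector $v$ is \emph{derived} with respect to $u$ if some
embedding of $U_{3A}$ into $V$ sends $(w,\tv)$ to $(u,v)$.

\begin{prop}
The map $v\mapsto\sigma_v$ is a bijection from the derived vectors in $\VF$ onto the $3$-transpositions of
$\Fi$.
\end{prop}

\begin{proof}
Take an embedding which defines $v$. By Lemma~\ref{lem:axis} and \eqref{eq:stab}, the normalizer of
$\la\tau_{\he}\tau_{\eta\he}\ra$ is $N$, so this cyclic group is $\la g\ra$. By Proposition~\ref{prop:sigma},
$\sigma_v$ is a $3$-transposition whose preimages in $N$ are the three $\tau_{\eta^i\he}$. They determine $y$ by
(M1), and hence $v$. The map is onto because it is $N$-equivariant and derived vectors exist.
\end{proof}

\begin{prop}
Let $V=\bigoplus_{k\ge0}V_k$ satisfy $V_0=\C\vac$ and $V_1=0$. Suppose that $V$ has a real form $V_\R$ with
positive definite invariant form which contains all Ising vectors. If $v^1$ and $v^2$ are derived with respect to
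$u$, then $\sigma_{v^1}\sigma_{v^2}$ has order at most $3$ on $\com_V(u)$.
\end{prop}

\begin{proof}
The form is nondegenerate, so $V$ is simple. Let $a_i$ and $b_i$ be the images of $\eta^i\he$ under the two
embeddings. By \eqref{eq:y}, both $v^1$ and $v^2$ lie in $V_\R$. The operator $v^2_{(1)}$ is symmetric with
nonnegative eigenvalues, so $2\la v^1,v^2\ra=\la v^1,v^2_{(1)}v^1\ra\ge0$. Using \eqref{eq:y} again, we get
\[
  \sum_{i,j=0}^2\la a_i,b_j\ra
  =\Bigl(\frac{15}{32}\Bigr)^2\cdot\frac25+\Bigl(\frac{21}{16}\Bigr)^2\la v^1,v^2\ra\ge\frac{90}{2^{10}} .
\]
Hence $\la a_i,b_j\ra\ge10/2^{10}$ for some $i,j$. By Sakuma's theorem \cite{S} (see
\cite[Theorems 2.6 and 2.7]{LY}), two Ising vectors of $V_\R$ with inner product greater than $8/2^{10}$ are of
type 1A, 2A or 3A, and the product of their involutions has order at most $3$. By
Proposition~\ref{prop:sigma}, $\tau_{a_i}\tau_{b_j}$ restricts to $\sigma_{v^1}\sigma_{v^2}$.
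\end{proof}

\end{document}
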